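\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\e}{\mathrm e}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmh}{\mathrm h}
\newcommand{\calR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{First Hilbert coefficients of minimal reductions, one parameter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parameter ideals with Cohen-Macaulay blow-ups have the same first Hilbert coefficient if they share all but one of their generators. This fact, read off from a Koszul complex, gives a short proof of the constancy theorem of Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos. Their non-constancy theorem is given an elementary proof as well.
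\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the two main theorems of \cite{GhGHOPV}, which concern the dependence of the first Hilbert coefficient on the choice of a minimal reduction. We start with the notation needed to state them.

Let $(A,\m)$ be a Noetherian local ring of dimension $d>0$ with residue field $k$, and write $\ell$ for length. The Hilbert coefficients of an $\m$-primary ideal $Q$ are the integers $\e_Q^i(A)$ determined by
$$\ell(A/Q^{n+1})=\sum_{i=0}^d(-1)^i\e_Q^i(A)\binom{n+d-i}{d-i}\qquad(n\gg0).$$
We denote the Rees algebra of $Q$ by $\calR(Q)$, its associated graded ring by $\gr_Q(A)$, and its integral closure by $\overline Q$. The multiplicity $\e_Q^0(A)$ depends only on $\overline Q$, and Vasconcelos asked about the next coefficient.

\begin{prob}[{see \cite[Problem 1.1]{GhGHOPV}}]
Do parameter ideals $Q,Q'$ with $\overline Q=\overline{Q'}$ always satisfy $\e_Q^1(A)=\e_{Q'}^1(A)$?
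\end{prob}

The answer is negative in general. The principal affirmative result is the following.

\begin{thm}[{\cite[Theorem 1.2]{GhGHOPV}}]\label{yes}
Let $k$ be infinite and let $I$ be an $\m$-primary ideal. If $\Proj\calR(Q)$ is locally Cohen-Macaulay for every minimal reduction $Q$ of $I$, then all minimal reductions $Q$ of $I$ have the same coefficient $\e_Q^1(A)$.
\end{thm}

The only earlier proof we know is the original one, an induction on $d$. It uses a theorem of Goto on Cohen-Macaulay blow-ups (quoted as \cite[Proposition 4.5]{GhGHOPV}) to obtain superficial elements, tracks $\e_Q^1(A)$ modulo such an element, and lifts reductions to verify that the hypothesis passes to the quotient. Our proof needs none of these steps. In Section 2 we compute one Euler characteristic and find that $\e_Q^1(A)$ is determined by $d-1$ generators of $Q$ when the blow-up is Cohen-Macaulay. In Section 3 the theorem follows by exchanging generators one at a time.

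The complexes we use go back to Serre \cite[Chapter IV]{Se}. Huckaba and Marley \cite{HM} and Mandal and Verma \cite{MV} applied them, on $d$ elements, to the first Hilbert coefficient. Koszul homology of partial systems of parameters is studied in \cite{GHV}, and intermediate reductions already occur in the proof in \cite{GhGHOPV}. What we add is the comparison of two filtrations on the same Koszul complex of $d-1$ elements.

For the negative result, put $\rmh^i(M)=\ell(\rmH_\m^i(M))$. The ring $A$ is \emph{generalized Cohen-Macaulay} if $\rmh^i(A)<\infty$ for all $i<d$. A parameter ideal $Q$ of such a ring is \emph{standard} if
$$\ell(A/Q)-\e_Q^0(A)=\sum_{i=0}^{d-1}\binom{d-1}{i}\rmh^i(A),$$
and an $\m$-primary ideal is \emph{standard} if all parameter ideals inside it are.

\begin{thm}[{\cite[Theorems 1.3 and 5.1]{GhGHOPV}}]\label{no}
Let $A$ be generalized Cohen-Macaulay with $d\ge2$, $\depth A>0$, and $k$ infinite. Let $Q$ be a standard parameter ideal such that $I=\overline Q$ is not standard. Then some minimal reduction $Q'$ of $I$ satisfies
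$$0>\e_{Q'}^1(A)>\e_Q^1(A)=-\sum_{i=1}^{d-1}\binom{d-2}{i-1}\rmh^i(A).$$
\end{thm}

In \cite{GhGHOPV} this is deduced in a few lines from five earlier results \cite{Sch,T,GNi,GO,GhGHOPV1}. Section 4, which the proof of Theorem \ref{yes} does not need, gives a proof that assumes none of the five. It is longer than that deduction because it includes the underlying work, most of which reduces to one exact sequence and one commutative square.

Throughout, basic facts on Koszul complexes and multiplicities are taken from \cite{BH}, and those on reductions from \cite{SH}.

\section{A method to compare $\e_Q^1(A)$}

In this section $k$ is arbitrary, and no assumption is made on integral closures. Our goal is the following.

\begin{prop}\label{compare}
Let $Q=(a_1,\ldots,a_{d-1},x)$ and $Q'=(a_1,\ldots,a_{d-1},y)$ be parameter ideals. If $\Proj\calR(Q)$ and $\Proj\calR(Q')$ are locally Cohen-Macaulay, then $\e_Q^1(A)=\e_{Q'}^1(A)$.
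\end{prop}

Put $G=\gr_Q(A)$, and let $f_1,\ldots,f_{d-1},g\in G_1$ be the images of $a_1,\ldots,a_{d-1},x$. The hypothesis on the blow-up enters only through the next lemma.

\begin{lem}\label{acyclic}
For $i\ge1$ the Koszul homology $\rmH_i(f_1,\ldots,f_{d-1};G)$ vanishes in all large degrees.
\end{lem}

\begin{proof}
The chart $A[Q/x]$ of $\Proj\calR(Q)$ is Cohen-Macaulay, and $x$ is a non-zerodivisor on it. Hence $D=A[Q/x]/(x)$ and $G[g^{-1}]=D[g,g^{-1}]$ are Cohen-Macaulay. The ideal $\m G$ is nilpotent, and $G/\m G$ is the polynomial ring $k[f_1,\ldots,f_{d-1},g]$ by the analytic independence of parameters. So $f_1,\ldots,f_{d-1}$ generate an ideal of height $d-1$ in $G[g^{-1}]$, and their Koszul complex over that ring is acyclic. The finitely generated graded module $\rmH_i(f_1,\ldots,f_{d-1};G)$ is therefore killed by a power of $g$. It is also killed by $f_1,\ldots,f_{d-1}$, hence by a power of $G_+$.
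\end{proof}

\begin{proof}[Proof of Proposition $\ref{compare}$]
Let $K$ be the Koszul complex of $a_1,\ldots,a_{d-1}$ over $A$. For $n\ge d$ let $K(n)$ be the quotient complex with terms
$$K(n)_i=K_i/Q^{n-i}K_i\qquad(0\le i\le d-1).$$
The kernel of $K(n+1)\to K(n)$ is the degree $n$ part of the Koszul complex of $f_1,\ldots,f_{d-1}$ over $G$. By Lemma \ref{acyclic} the maps
$$\rmH_i(K(n+1))\longrightarrow \rmH_i(K(n))\qquad(i\ge1)$$
are injective for $n\gg0$. These modules have finite length, so the maps are eventually bijective. Let $c_i$ be the eventual length, and define $K'(n)$ and $c_i'$ in the same way from $Q'$.

We claim that $c_i=c_i'$ for all $i\ge1$. Both $Q$ and $Q'$ are $\m$-primary, so for $r\gg s\gg n\gg0$ the projection $K(r)\to K(n)$ factors as
$$K(r)\longrightarrow K'(s)\longrightarrow K(n).$$
The composite is injective on $\rmH_i$, whence $c_i\le c_i'$. The claim follows by symmetry.

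Now put $B=A/(a_1,\ldots,a_{d-1})$, so that $\dim B=1$ and $\rmH_0(K(n))=B/x^nB$. The element $x$ is regular on $\overline B=B/\rmH_\m^0(B)$, and $x^n\rmH_\m^0(B)=0$ for $n\gg0$. Thus
\begin{equation}\label{dimone}
\ell(B/x^nB)=n\,\ell(\overline B/x\overline B)+\rmh^0(B)\qquad(n\gg0).
\end{equation}
On the other hand, the Euler characteristic of $K(n)$ is the $(d-1)$-st difference of the function $n\mapsto\ell(A/Q^n)$:
$$\sum_{i=0}^{d-1}(-1)^i\binom{d-1}{i}\ell(A/Q^{n-i})=n\,\e_Q^0(A)-\e_Q^1(A)\qquad(n\gg0).$$
Computing it instead on homology and comparing constant terms, we obtain
$$-\e_Q^1(A)=\rmh^0(B)+\sum_{i\ge1}(-1)^ic_i.$$
The same formula holds for $Q'$, with the same ring $B$ and with $c_i'=c_i$.
\end{proof}

\section{The affirmative case}

Let $k$ be infinite, let $I$ be $\m$-primary, and put $F=\bigoplus_{n\ge0}I^n/\m I^n$. Then $\dim F=d$, and the minimal reductions of $I$ are exactly the ideals generated by $d$ elements of $I$ whose images in $F_1$ form a system of parameters of $F$ (\cite[Chapter 8]{SH}). Also, by Nakayama's lemma and since $k$ is infinite, no ideal of $A$ is a finite union of strictly smaller ideals.

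\begin{proof}[Proof of Theorem $\ref{yes}$]
Let $Q=(a_1,\ldots,a_d)$ and $Q'$ be minimal reductions of $I$. The quotient of $F$ by the images of $a_2,\ldots,a_d$ has dimension one. The image of $Q'$ generates an $F_+$-primary ideal, so it lies in no minimal prime of this quotient. Choose $b_1\in Q'$ whose image avoids all these primes. Then $(b_1,a_2,\ldots,a_d)$ is again a minimal reduction of $I$.

Replace $a_2,\ldots,a_d$ in turn by elements $b_2,\ldots,b_d$ of $Q'$ in the same way. By Proposition \ref{compare}, none of these $d$ replacements changes the first Hilbert coefficient. The last ideal $(b_1,\ldots,b_d)$ is a reduction of $I$ contained in $Q'$, so it equals $Q'$.
\end{proof}

\begin{rem}
The assumption on $k$, which is not repeated in the restatement \cite[Theorem 4.4]{GhGHOPV}, is needed. Let $A=\mathbb F_2[[x,y,z]]/(xy,yz,zx)$ and $I=\m$. Since $d=1$, the blow-up of every $\m$-primary ideal is Cohen-Macaulay. The reduction $Q=(x+y+z)$ has $\e_Q^1(A)=0$. The ideal $Q'=(x+y,y+z)$ satisfies $Q'^2=\m^2$, so $\e_{Q'}^1(A)=2$. It is a minimal reduction, because none of $x+y$, $y+z$, $x+z$ is a parameter of $\gr_\m(A)$.
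\end{rem}

\section{The negative case}

In this section $A$ is generalized Cohen-Macaulay, $d\ge2$, $\depth A>0$, and $k$ is infinite. For $p=0,1$ put
$$s_p=\sum_{i=p}^{d-1}\binom{d-1-p}{i-p}\rmh^i(A).$$
We shall derive Theorem \ref{no} from the next proposition. Its assertions are known: the bound is in \cite[Lemma 2.4]{GNi}, the two implications are \cite[Korollar 3.2]{Sch} and \cite[Theorem 2.1]{GO}, and the negativity is a case of \cite[Theorem 2.1]{GhGHOPV1}.

\begin{prop}\label{bound}
Every parameter ideal $Q$ satisfies $\e_Q^1(A)\ge-s_1$, with equality if and only if $Q$ is standard. If $A$ is not Cohen-Macaulay, then $\e_Q^1(A)<0$.
\end{prop}

Let $\ba=a_1,\ldots,a_d$ be a system of parameters generating $Q$. For a subset $S$ of $\ba$ write $A_S=A/(S)$, and write $A_j=A/(a_1,\ldots,a_j)$. We use the following basic property of generalized Cohen-Macaulay rings \cite{STC}: if $a$ is a member of $\ba$ outside $S$, then $A_S$ is generalized Cohen-Macaulay and $0:_{A_S}a$ has finite length. Consequently, for $i\ge0$ there are exact sequences
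\begin{equation}\label{les}
\rmH_\m^i(A_S)\xrightarrow{a}\rmH_\m^i(A_S)\to\rmH_\m^i(A_{S\cup\{a\}})
\xrightarrow{\partial}\rmH_\m^{i+1}(A_S)\xrightarrow{a}\rmH_\m^{i+1}(A_S),
\end{equation}
compatible with enlarging $S$. In particular, for $i+j\le d-2$,
\begin{equation}\label{len}
\rmh^i(A_{j+1})=\ell\bigl(\rmH_\m^i(A_j)/a_{j+1}\rmH_\m^i(A_j)\bigr)+\ell\bigl(0:_{\rmH_\m^{i+1}(A_j)}a_{j+1}\bigr).
\end{equation}
For $p=0,1$ put
$$\lambda_p(\ba)=\ell\bigl(0:_{\rmH_\m^p(A_{d-1-p})}a_{d-p}\bigr)$$
and consider the condition
$$(\mathrm C_p)\qquad a_{j+1}\rmH_\m^i(A_j)=0\quad\text{whenever } i\ge p,\ j\ge0,\ i+j<d.$$
The first lemma collects classical computations; compare \cite{T,GNi}.

\begin{lem}\label{count}
The following hold.
\begin{enumerate}
\item $\lambda_p(\ba)\le s_p$, with equality if and only if $\ba$ satisfies $(\mathrm C_p)$.
\item $\ell(A/Q)-\e_Q^0(A)=\lambda_0(\ba)$. Hence $Q$ is standard if and only if $\ba$ satisfies $(\mathrm C_0)$.
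\item $-\e_Q^1(A)\le\lambda_1(\ba)$, with equality for some system $\ba$ generating $Q$.
\item If $A$ is not Cohen-Macaulay, then $\lambda_1(\ba)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $0\le j\le d-1-p$ put
$$\sigma_j=\sum_{i=p}^{d-1-j}\binom{d-1-p-j}{i-p}\rmh^i(A_j).$$
By \eqref{len} and Pascal's rule,
$$s_p=\sigma_0\ge\sigma_1\ge\cdots\ge\sigma_{d-1-p}=\rmh^p(A_{d-1-p})\ge\lambda_p(\ba).$$
The inequality following $\sigma_j$ is an equality exactly when $a_{j+1}$ kills $\rmH_\m^i(A_j)$ for $p\le i\le d-1-j$.

(2) Since each $0:_{A_j}a_{j+1}$ has finite length, the recursion for the multiplicity symbol (\cite[Section 4.7]{BH}) gives
$$\e_Q^0(A_0)=\cdots=\e_Q^0(A_{d-1})=\ell(A/Q)-\ell(0:_{A_{d-1}}a_d).$$
The last length is $\lambda_0(\ba)$.

(3) Let $j\le d-2$, $B=A_j$, $\q=QB$, and $a=a_{j+1}$. The kernel and cokernel of $B/\q^n\xrightarrow{a}B/\q^{n+1}$ give Singh's formula \cite{Si}
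$$\ell(A_{j+1}/Q^{n+1}A_{j+1})-\ell(\q^n/\q^{n+1})=\ell\bigl((\q^{n+1}:_Ba)/\q^n\bigr).$$
For $n\gg0$ we have $(0:_Ba)\cap\q^n=0$, so the right side is at least $\ell(0:_Ba)$. The leading terms on the left cancel by the proof of (2). The next terms give
$$-\e_Q^1(A_j)\le
\begin{cases}
-\e_Q^1(A_{j+1})&\text{if } j<d-2,\\
-\e_Q^1(A_{j+1})-\ell(0:_Ba)&\text{if } j=d-2.
\end{cases}$$
By \eqref{dimone}, $-\e_Q^1(A_{d-1})=\rmh^0(A_{d-1})$. Therefore
$$-\e_Q^1(A)\le\rmh^0(A_{d-1})-\ell(0:_{A_{d-2}}a_{d-1})=\lambda_1(\ba).$$
The equality here is \eqref{len} for $i=0$, since the kernel and cokernel of $a_{d-1}$ on $\rmH_\m^0(A_{d-2})$ have the same length.

Because $k$ is infinite, $Q$ has a system of generators in which each $a_{j+1}$ is superficial for $A_j$. Then $\q^{n+1}:_Ba=\q^n+(0:_Ba)$ for $n\gg0$ (\cite[Section 8.5]{SH}), and all the inequalities above are equalities.

(4) Since $\depth A>0$, we have $\rmH_\m^i(A)\ne0$ for some $0<i<\dim A$. By \eqref{len}, this property passes from $A_j$ to $A_{j+1}$ as long as $j<d-2$, because $a_{j+1}$ has non-zero kernel and cokernel on every non-zero module of finite length. Thus $\rmH_\m^1(A_{d-2})\ne0$, and $a_{d-1}$ has non-zero kernel on it.
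\end{proof}

The conditions $(\mathrm C_0)$ and $(\mathrm C_1)$ differ only in the modules $\rmH_\m^0$. The next lemma closes this gap.

\begin{lem}\label{square}
If $Q\rmH_\m^1(A_S)=0$ for all $S\subseteq\ba$ with $|S|\le d-2$, then $Q\rmH_\m^0(A_T)=0$ for all $T\subseteq\ba$ with $|T|\le d-1$.
\end{lem}

\begin{proof}
By \eqref{les} and the hypothesis, the map $\rmH_\m^1(A_S)\to\rmH_\m^1(A_{S'})$ is injective whenever $S\subseteq S'$ and $|S'|\le d-2$. Let $u\in Q\rmH_\m^0(A_T)$, and take $S\subseteq T$ minimal such that $u$ is the image of some $v\in\rmH_\m^0(A_S)$. Suppose that $S$ has an element $a$, and consider the commutative square
$$\begin{CD}
\rmH_\m^0(A_S)@>{\partial}>>\rmH_\m^1(A_{S\setminus\{a\}})\\
@VVV @VVV\\
\rmH_\m^0(A_T)@>{\partial}>>\rmH_\m^1(A_{T\setminus\{a\}}).
\end{CD}$$
We have $\partial u\in Q\rmH_\m^1(A_{T\setminus\{a\}})=0$. The right arrow is injective, so $\partial v=0$. By \eqref{les}, $v$ comes from $\rmH_\m^0(A_{S\setminus\{a\}})$, against the minimality of $S$. Hence $S$ is empty, and $u$ comes from $\rmH_\m^0(A)=0$.
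\end{proof}

\begin{proof}[Proof of Proposition $\ref{bound}$]
The two inequalities follow from Lemma \ref{count} (1), (3), and (4). If $Q$ is standard, every system $\ba$ generating $Q$ satisfies $(\mathrm C_0)$, hence $(\mathrm C_1)$. Then $\lambda_1(\ba)=s_1$, and Lemma \ref{count} (3) gives $\e_Q^1(A)=-s_1$.

Conversely, let $\e_Q^1(A)=-s_1$. Then $s_1\le\lambda_1(\ba)\le s_1$ for every ordering of $\ba$, so every ordering satisfies $(\mathrm C_1)$. This supplies the hypothesis of Lemma \ref{square}, whose conclusion is the remaining part of $(\mathrm C_0)$.
\end{proof}

To finish, we again exchange generators. The idea is that of \cite[Proposition 3.2]{T}.

\begin{proof}[Proof of Theorem $\ref{no}$]
Let $x_1,\ldots,x_d\in I$ generate a parameter ideal that is not standard; in particular, $A$ is not Cohen-Macaulay. By Proposition \ref{bound} it suffices to find a minimal reduction of $I$ that is not standard.

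We replace $x_1,\ldots,x_d$ in turn by elements $y_1,\ldots,y_d$ of $I$, keeping a non-standard system of parameters at every step. At step $t$ put
$$J=(y_1,\ldots,y_{t-1},x_{t+1},\ldots,x_d),\qquad W=\rmH_\m^0(A/J).$$
With $F$ as in Section 3, choose $y_t\in I$ so that
\begin{enumerate}
\item[(a)] $y_t$ lies in no minimal prime of $J$;
\item[(b)] the image of $y_t$ in $F_1$ lies in no minimal prime of the ideal generated by the images of $y_1,\ldots,y_{t-1}$;
\item[(c)] $y_tW\ne0$, unless $IW=0$.
\end{enumerate}
These conditions exclude finitely many ideals strictly smaller than $I$, so such a choice exists. By (a), $(J,y_t)$ is a parameter ideal. List its generators with $y_t$ last. If $y_tW\ne0$, then $(\mathrm C_0)$ fails. If $IW=0$, then $\lambda_0$ equals $\ell(W)$ both for $(J,x_t)$ and for $(J,y_t)$. In either case Lemma \ref{count} (2) shows that $(J,y_t)$ is not standard.

By (b), the images of $y_1,\ldots,y_d$ form a system of parameters of $F$. Thus $Q'=(y_1,\ldots,y_d)$ is the required minimal reduction.
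\end{proof}

\begin{rem}
The conditions $d\ge2$ and $\depth A>0$ are those of \cite[Theorem 5.1]{GhGHOPV}; they are omitted in the introduction of that paper. For $d=1$ and positive depth the statement is vacuous, and for depth zero it fails. Indeed, let
$$A=k[[x,y_1,\ldots,y_d]]/(x^3,xy_1,\ldots,xy_d).$$
Then $Q=(y_1,\ldots,y_d)$ is standard and $\overline Q=\m$, while $(x+y_1,y_2,\ldots,y_d)$ is not standard. Yet all parameter ideals have the same first Hilbert coefficient, because $A/\rmH_\m^0(A)$ is regular.
\end{rem}

\end{document}
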